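# Star-shaped distributions without normals and without compact isotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamiya, Takemura and Kuriki showed that the angular part of a star-shaped distribution has surface density $c_0\langle z,n_z\rangle$ when the contour is piecewise $C^1$. We compute the surface density for every asymptotically flat contour, including non-rectifiable contours with no normal in almost every direction. In the plane their formula stays exact if $n_z$ is taken to be radial wherever no normal exists. In dimension at least three we find the sharp smoothness threshold for a surface density to exist. We also remove the compact-isotropy hypothesis from their group-theoretic theorems and determine all attainable laws of the invariant part, with an explicit dichotomy for reductive matrix groups.

## 1. Background and results

Let $p\ge2$ and $d=p-1$. A *gauge* is a Borel function $g:\mathbb R^p\setminus\{0\}\to(0,\infty)$ with $g(tx)=tg(x)$ for $t>0$. Put $K=\{g\le1\}$ and $Z=\{g=1\}$, and assume $|K|<\infty$. We write $\mathcal H^d$ for Hausdorff measure.

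Suppose $X$ has density $f(g(x))$, a class also studied in [FOS]. Theorem 4.1 of Kamiya, Takemura and Kuriki [KTK] says that $g(X)$ and $X/g(X)$ are independent, and that the law $\nu$ of $X/g(X)$ does not depend on $f$. If $g$ is piecewise $C^1$, it also gives
$$\nu(dz)=c_0\langle z,n_z\rangle\,\mathcal H^d(dz),\qquad c_0=\frac1{p|K|},\tag{1}$$
where $n_z$ is the outer unit normal. The independence comes from their Theorems 3.1–3.3 on group actions with compact isotropy.

### Previous results

Formula (1) is known for convex bodies [NR], and the area formula [Fe] extends it to rectifiable contours. Richter [Rt] represents $\nu$ by a generalized surface measure defined through cone volumes.

Beyond rectifiability, Anderson and Pitt [AP] proved σ-finiteness of length for graphs of Zygmund-type functions of one variable. This gives the existence of a density but not its value. The measure-theoretic area formula of Federer and Magnani [Fe, Ma] expresses a density as an upper limit over all small closed sets, which then has to be evaluated.

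On the group side, the standard theory uses compact isotropy or proper actions [An, Wi]. The framework of [KTK] is developed further in [KT, Ka]. More general factorizations of invariant measures are in [BBE]. Corollary 3.1 of [KTK] gives a sufficient condition, under compact isotropy, for a law of the invariant part to be attainable.

### Contours without normals

For a unit vector $n$, let $P_n=\{y:\langle y,n\rangle\le0\}$. With $B_1$ the unit ball, put
$$K_{z,r}=(K-z)/r,\qquad \beta(z,r,n)=|(K_{z,r}\triangle P_n)\cap B_1|,\qquad \beta(z,r)=\min_n\beta(z,r,n).$$
Call $z\in Z$ *flat* if $\beta(z,r)\to0$ as $r\to0$. The approximating half-space may keep turning as $r$ decreases. Let $Z_\flat$ be the set of flat points. For $z\in Z_\flat$ define
$$\mathcal N(z)=\{n:\liminf_{r\to0}\beta(z,r,n)=0\},\qquad h(z)=\max_{n\in\mathcal N(z)}\langle z,n\rangle .$$
Let $Z_1\subset Z_\flat$ be the set where $\mathcal N(z)$ is a single vector $n_z$. These are the points at which a measure-theoretic normal exists.

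**Theorem 1.** Let $g$ be any gauge with $|K|<\infty$.

(a) On $\{z\in Z_\flat:h(z)>0\}$ we have $\nu(dz)=c_0h(z)\,\mathcal H^d(dz)$. On the rest of $Z_\flat$ we have $h=0$, and there $\nu$ vanishes on every set of σ-finite $\mathcal H^d$ measure.

(b) Formula (1) holds on $Z_1$. The set $Z_1$ is covered by countably many Lipschitz graphs, and $\nu(M\setminus Z_1)=0$ for every $C^1$ hypersurface $M$.

(c) If $p=2$, then for every Borel set $A\subset Z_\flat$,
$$\nu(A)=c_0\int_{A\cap Z_1}\langle z,n_z\rangle\,d\mathcal H^1+c_0\int_{A\setminus Z_1}|z|\,d\mathcal H^1 .\tag{2}$$

Part (b) says that $Z_1$ carries exactly the part of $\nu$ covered by the classical area formula. Parts (a) and (c) go beyond it.

To measure the gain, let $\varphi:(0,1]\to(0,\infty)$ be nondecreasing, with $\varphi(0+)=0$ and $\varphi(t)/\sqrt t$ nonincreasing. Let $\Lambda_\varphi$ be the class of continuous gauges for which, for some $C$,
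$$|g(x+v)+g(x-v)-2g(x)|\le C|v|\varphi(|v|)\qquad(|x|=1,\ 0<|v|\le\tfrac12).$$
Put $I(\varphi)=\int_0^1\varphi(t)^2\,dt/t$.

**Theorem 2.** Every $g\in\Lambda_\varphi$ has $Z_\flat=Z$. Moreover:

(a) If $I(\varphi)<\infty$, then $\nu(Z_1)=1$.

(b) If $p=2$, formula (2) holds on all of $Z$, for every $\varphi$. If $I(\varphi)=\infty$, some $g\in\Lambda_\varphi$ has $\nu(Z_1)=0$, so that the second term of (2) carries all the mass.

(c) If $p\ge3$ and $I(\varphi)=\infty$, there is $g\in\Lambda_\varphi$ for which $\nu$ vanishes on every set of σ-finite $\mathcal H^d$ measure.

A probability measure with an $\mathcal H^d$-density is concentrated on a set of σ-finite measure. Thus **every gauge in $\Lambda_\varphi$ has a surface density if and only if $p=2$ or $I(\varphi)<\infty$.**

### Noncompact isotropy

Let a second countable locally compact group $G$ act in a Borel way on a standard Borel space $\mathcal X$. Let $\lambda\ne0$ be a σ-finite measure with $\lambda(aA)=\chi(a)\lambda(A)$, where $\chi:G\to(0,\infty)$ is a continuous homomorphism. Write $|\cdot|$ for left Haar measure, and define $\Delta^G$ by $|Aa|=\Delta^G(a)|A|$.

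Let $H$ be any closed subgroup, with normalizer $N$. An *$H$-section* is a Borel set $Z$ that meets each orbit once and has isotropy $H$ at every point. Assume one exists. Every Borel global cross section is then a translate of an $H$-section.

By the Lusin–Souslin theorem, $(aH,z)\mapsto az$ is a Borel isomorphism $G/H\times Z\to\mathcal X$. Identify $Z$ with the orbit space $\mathcal O$, and write $y(x)\in G/H$ for the first coordinate. A *contoured distribution* is a probability measure $f(y(x))\lambda(dx)$.

For $n\in N$ define
$$\delta(n)=\chi(n)\,\Delta^G(n)\operatorname{mod}_H(n),\qquad \operatorname{mod}_H(n)=\frac{|nBn^{-1}|}{|B|},\tag{3}$$
where $B\subset H$ has finite positive Haar measure in $H$. This is a continuous homomorphism. Put $D=\delta(N)$.

**Theorem 3.**

(a) There is a measure $\mu$ on $G/H$ such that $\lambda=\mu\otimes\nu_Z$ for every $H$-section $Z$, with both factors σ-finite. Under a contoured distribution, $y$ and the orbit are independent, and the orbit has law $\nu_Z/\nu_Z(\mathcal O)$.

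(b) Any other $H$-section has the form $Z'=\{n(z)z:z\in Z\}$ with $n:Z\to N$ Borel, and $d\nu_{Z'}=\delta(n(z))\,d\nu_Z$.

(c) The orbit laws of contoured distributions, over all sections, are exactly the probability measures $q\,\nu_Z$ such that $q\in cD$ almost everywhere for some constant $c>0$. The group $D$ is either countable or all of $(0,\infty)$.

For compact $H$ we have $\operatorname{mod}_H=1$. Theorem 3 then recovers Theorems 3.1 and 3.3 of [KTK] and turns their Corollary 3.1 into an equivalence. In general the extra factor changes the answer.

**Theorem 4.** Let $\mathbf G\subset GL_p(\mathbb C)$ be a reductive algebraic group defined over $\mathbb R$, and let $G$ be an open subgroup of $\mathbf G(\mathbb R)$. Up to a null set, $\mathbb R^p$ is a finite union of orbit types, each with a Borel global cross section. On each orbit type of positive measure, with $\lambda$ Lebesgue measure, the following holds.

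(a) Suppose $|\det|\equiv1$ on $G$ and the generic isotropy group of $\mathbf G$ is reductive. Then $\nu_Z$ does not depend on $Z$ and has infinite mass. In particular, no Lebesgue density is contoured.

(b) In every other case, every probability measure equivalent to $\nu_Z$ is the orbit law of a contoured Lebesgue density.

**Example.** Let $1\le l<k<m$. Let $SL_m(\mathbb R)$ act on $\mathbb R^{m\times k}\times\mathbb R^{l\times m}$ by $(A,B)\mapsto(aA,Ba^{-1})$. Generically one can reduce to $A=\binom{I}{0}$ and $B=(T,0)$, where $T=BA$ has rank $l$. The isotropy group consists of the matrices $\begin{pmatrix}I&C\\0&E\end{pmatrix}$ with $TC=0$ and $\det E=1$, so it is not reductive. Hence every positive density for $BA$ is attainable. Since $\chi\Delta^G\equiv1$, the compact-isotropy formula would allow at most one law.

**What is new.** To my knowledge, the new results are Theorem 1(a),(c), the sharp criterion in Theorem 2, Theorem 3(b),(c) in this generality, and Theorem 4. Theorems 1(b), 2(a) and 3(a) are essentially classical and are included for completeness. No explicit formula is claimed at non-flat points.

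## 2. Proof of Theorem 1

Let $\rho=1/g$ on the unit sphere. Polar coordinates give $\nu=c_0\sigma$, where
$$\int\psi\,d\sigma=\int_{S^{d}}\psi(\rho(u)u)\,\rho(u)^p\,du .$$
The measure $\sigma$ is finite and has no atoms. Since $r^{p-1}\operatorname{div}(x\psi)(ru)=\partial_r\big(r^p\psi(ru)\big)$, we have
$$\int\psi\,d\sigma=\int_K\operatorname{div}(x\psi(x))\,dx\qquad(\psi\in C_c^\infty(\mathbb R^p)).\tag{4}$$

### Step 1. The limiting normals

Choose $n_r=n_r(z)$ minimizing $\beta(z,r,\cdot)$. The volume $|(P_n\triangle P_{n'})\cap B_1|$ is comparable to $|n-n'|$. For $r/R\le s\le r$ we have $\beta(z,s,n_r)\le R^p\beta(z,r)$, and therefore
$$|n_s-n_r|\le C\big(\beta(z,s)+R^p\beta(z,r)\big).$$
At a flat point the right side tends to zero for each fixed $R$. This has two consequences.

- The set $\mathcal N(z)$, which is the cluster set of $n_r$, is compact, nonempty and connected.
- If $r_j\to0$ and $n_{r_j}\to n$, then $1_{K_{z,r_j}}\to1_{P_n}$ in $L^1_{\rm loc}(\mathbb R^p)$.

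The sets $Z_\flat$, $Z_1$ and the function $h$ are Borel. Indeed, $\beta(z,r)$ is continuous. At flat points, $n_r$ differs by $o(1)$ from a fixed multiple of the continuous function $\int_{K_{z,r}\cap B_1}y\,dy$.

### Step 2. Blow-ups of $\sigma$

Put $\sigma_{z,r}(A)=r^{-d}\sigma(z+rA)$. By (4),
$$\int\psi\,d\sigma_{z,r}=\int_{K_{z,r}}\big(rp\,\psi(y)+\langle z+ry,\nabla\psi(y)\rangle\big)\,dy .$$
If $z$ is flat and $n_{r_j}\to n$, this converges to
$$\int_{P_n}\langle z,\nabla\psi\rangle\,dy=\langle z,n\rangle\int_{n^\perp}\psi\,d\mathcal H^d .$$
The measures are positive, so
$$\sigma_{z,r_j}\to\langle z,n\rangle\,\mathcal H^d|_{n^\perp}\ \text{ vaguely},\qquad\text{and}\qquad \langle z,n\rangle\ge0\ \text{ for } n\in\mathcal N(z).\tag{5}$$

### Step 3. Proof of (a)

Let $\omega_d$ be the volume of the unit ball of $\mathbb R^d$. Define
$$\theta(z)=\lim_{\eta\to0}\ \sup\left\{\frac{\sigma(C)}{\omega_d(\operatorname{diam}C/2)^d}:\ C\text{ closed},\ z\in C,\ 0<\operatorname{diam}C<\eta\right\}.$$
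We use Federer's density theorems ([Fe, 2.10.17–18]; [Ma, Theorems 1–2]). For a Borel set $A$ and $t>0$, they state:
$$\theta<t\text{ on }A\ \Rightarrow\ \sigma(A)\le t\mathcal H^d(A),\qquad \theta>t\text{ on }A\ \Rightarrow\ \sigma(A)\ge t\mathcal H^d(A).\tag{6}$$

We claim that $\theta=h$ on $Z_\flat$. Taking balls centered at $z$ and using (5) gives $\theta\ge h$.

Conversely, let $C_j\ni z$ be closed sets of diameters $r_j\to0$ that realize $\theta(z)$. Pass to a subsequence along which $n_{r_j}\to n$ and $(C_j-z)/r_j$ converges in Hausdorff distance to a compact set $C$ of diameter 1. Applying (5) to closed neighborhoods of $C$ gives
$$\limsup_j r_j^{-d}\sigma(C_j)\le\langle z,n\rangle\,\mathcal H^d(C\cap n^\perp)\le h(z)\,\omega_d2^{-d}.$$
The last step is the isodiametric inequality in $n^\perp$. This proves the claim.

Now apply (6) on the sets $\{t^k\le h<t^{k+1}\}$, $k\in\mathbb Z$, sum over $k$, and let $t\downarrow1$. This gives $d\sigma=h\,d\mathcal H^d$ on $\{h>0\}$. If $A\subset\{h=0\}$ and $\mathcal H^d(A)<\infty$, then (6) with $t\downarrow0$ gives $\sigma(A)=0$. This proves (a).

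### Step 4. Normals confined to a hemisphere

The following lemma extends, for indicator functions, the cone argument that Del Nin [DN] uses for unique blow-ups.

**Lemma 5.** Let $E$ be the set of flat points at which $\mathcal N(z)$ lies in an open hemisphere. Then $E$ is covered by countably many Lipschitz graphs, and $\mathcal H^d(E\setminus Z_1)=0$.

*Proof.* For $0<\tau\le\frac12$ and $j\in\mathbb N$, let
$$A_{\tau,j}=\{z\in Z_\flat:\ \beta(z,r)\le|B_1|\tau^p/5\text{ for all }r<1/j\}.$$
For fixed $\tau$ these Borel sets increase to $Z_\flat$. We claim that
$$z,z'\in A_{\tau,j},\quad 2|z-z'|\le r<1/j\quad\Longrightarrow\quad|\langle z'-z,n_r(z)\rangle|\le\tau r.\tag{7}$$
Otherwise the ball $B(z',\tau r)\subset B(z,r)$ lies on one side of the hyperplane $z+n_r(z)^\perp$. The proportion of this ball occupied by $K$ is then within $1/5$ of $0$ or $1$. Since $z'\in A_{\tau,j}$, it is also within $1/5$ of $1/2$. This is impossible.

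The set $E$ is covered by countably many sets
$$\{z\in A_{1/(4k),j}:\ \langle n_r(z),e\rangle\ge1/k\text{ for all }r<1/j\},$$
where $j,k\in\mathbb N$ and $e$ runs through a countable dense set of unit vectors. Take distinct $z,z'$ in one such set with $r=2|z-z'|<1/j$, and let $u=(z'-z)/|z'-z|$. By (7), $|\langle u,n_r(z)\rangle|\le1/(2k)$. Hence $|u\pm e|\ge1/(2k)$. Every piece of diameter less than $1/(2j)$ therefore lies on a Lipschitz graph over $e^\perp$.

Let $\Gamma$ be one of these graphs. At $\mathcal H^d$-almost every $z\in\Gamma\cap Z_\flat$, two things hold:

- $\Gamma$ has a tangent hyperplane $T$ at $z$;
- for every rational $\tau$, the point $z$ lies in some $A_{\tau,j}\cap\Gamma$ and is a density point of it in $\Gamma$.

For a unit vector $v\in T$ there are then points $z'=z+rv/4+o(r)$ in $A_{\tau,j}$. By (7), $\limsup_{r\to0}|\langle v,n_r\rangle|\le4\tau$. Since $\tau$ is arbitrary, $\mathcal N(z)\subset T^\perp$. Being connected, $\mathcal N(z)$ is a single point. ∎

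### Step 5. Proof of (b) and (c)

We have $Z_1\subset E$, and $E$ has σ-finite measure. So (a) gives (1) on $Z_1$.

Let $M$ be a $C^1$ hypersurface. The critical points of the radial projection $M\setminus\{0\}\to S^d$ have null image by Sard's theorem, so they form a $\sigma$-null set. The rest of $M\setminus\{0\}$ is covered by countably many sets $\{x\in U:\tilde g(x)=1\}$, where $U$ is an open cone and $\tilde g$ is $C^1$ and 1-homogeneous on $U$.

The Lebesgue density points of the cone $\{g=\tilde g\}$ form a cone. Hence $\sigma$-almost every point of $Z\cap\{g=\tilde g\}$ is such a density point. At these points $K$ and $\{\tilde g\le1\}$ have the same blow-ups, and $\nabla\tilde g\neq0$ by Euler's identity. They therefore belong to $Z_1$. This proves (b).

Let $p=2$. By Step 1 and (5), $\mathcal N(z)$ is a closed subarc of the half-circle $\{n:\langle z,n\rangle\ge0\}$. If it is a proper subarc, its length is less than $\pi$, so $z\in E$. Otherwise it contains $z/|z|$, and $h(z)=|z|$.

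Thus $\{h=0\}\subset E$. This set has σ-finite length, so it is $\nu$-null by (a). By Lemma 5, $h(z)=|z|$ at $\mathcal H^1$-almost every point of $Z_\flat\setminus Z_1$. Now (2) follows from (a). ∎

## 3. Proof of Theorem 2

### Flatness and part (a)

Suppose $z\in Z$ and there are vectors $a_r$ with
$$\sup_{|y|\le r}|g(z+y)-1-\langle a_r,y\rangle|=o(r).\tag{8}$$
Taking $y$ parallel to $z$ gives $\langle a_r,z\rangle\to1$, so $|a_r|$ is bounded below. Inside $B(z,r)$, the set $K$ differs from a half-space with normal $a_r/|a_r|$ only in a slab of width $o(r)$. Hence $z$ is flat, and
$$n_r-\frac{a_r}{|a_r|}\to0,\qquad h(z)=\limsup_{r\to0}\frac1{|a_r|}.\tag{9}$$

Whitney's inequality [Br] bounds the uniform distance from a continuous function on a ball to the affine functions by a dimensional constant times its largest second difference in that ball. So (8) holds at every $z\in Z$ when $g\in\Lambda_\varphi$. Thus $Z_\flat=Z$, and Theorem 1(c) gives the first statement of (b).

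The Stein–Zygmund theorem [St, Ch. VIII, §5] says that a continuous function on an open set is differentiable almost everywhere if, at each point, its second differences are $O(|v|)$ and are square integrable near $v=0$ against $|v|^{-p-2}dv$. This applies to $g$ when $I(\varphi)<\infty$. The points of differentiability form a cone, and those on $Z$ lie in $Z_1$ by (9). This proves (a).

### A construction principle

Fix an integer $M\ge2$ and $\alpha>0$. Put $\ell_k=M^{-k}$ and $\varepsilon_k=\alpha\varphi(\ell_k)$ for $k\ge0$. The hypotheses on $\varphi$ give
$$\sum_{j\ge k}\varepsilon_j\ell_j\le2\varepsilon_k\ell_k,\qquad\sum_{j<k}\frac{\varepsilon_j}{\ell_j}\le4M^{-1/2}\frac{\varepsilon_k}{\ell_k}.\tag{10}$$
If $I(\varphi)=\infty$, then $\sum\varepsilon_k^2=\infty$.

Suppose $g$ is a gauge and $g_k$ are smooth 1-homogeneous functions satisfying, on the unit sphere,
$$|g-g_k|=O(\varepsilon_k\ell_k),\qquad|D^2g_k|=O(\varepsilon_k/\ell_k).\tag{11}$$
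For $\ell_{k+1}<r\le\ell_k$ we have $\varphi(\ell_k)\le\sqrt M\varphi(r)$. Taylor's formula therefore shows that $g\in\Lambda_\varphi$, and that (8) holds with $a_r=\nabla g_k(z)$.

### The example in (b)

Take $M=2$ and
$$F_k(t)=\sum_{j<k}\varepsilon_j2^{-j}\cos(2^jt),\qquad g_k(re^{it})=r(1+F_k(t)),\qquad g=\lim g_k .$$
For small $\alpha$ this is a gauge, and (10) gives (11).

If $z\in Z_1$ and $h(z)>0$, then $a_r\to n_z/h(z)$, so $F_k'$ converges at $\arg z$. But a lacunary trigonometric series whose coefficients are not square summable diverges almost everywhere [Zy, Ch. V, §6]. Also $\nu(Z_1\cap\{h=0\})=0$ by Theorem 1(b). Hence $\nu(Z_1)=0$.

### The example in (c)

We add perturbations whose gradients are mostly orthogonal to the current gradient. This idea is due to Donaire, Llorente and Nicolau [DLN]. Here a supermartingale shows that the gradient tends to infinity for each prescribed $\varphi$.

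Since $d\ge2$, there is a nonzero smooth function $b$, compactly supported in the open unit ball of $\mathbb R^d$, with
$$\int|\partial_1b|^2\le\frac16\int|\nabla b|^2 .$$
To obtain one, compress any bump function in the second coordinate. Put $\kappa=2^{-d}\int|\nabla b|^2$.

Let $\mathcal Q_k$ be the partition of $[-1,1]^d$ into cubes $Q$ of side $2\ell_k$, with centers $c_Q$. Start with $F_0=0$. Given $F_k$ and $Q\in\mathcal Q_k$, put $v_Q=\nabla F_k(c_Q)$. Choose an orthogonal matrix $O_Q$ sending $v_Q$ into the first coordinate axis, and define
$$b_Q(u)=\varepsilon_k\ell_k\,b\big(O_Q(u-c_Q)/\ell_k\big),\qquad F_{k+1}=F_k+\sum_{Q\in\mathcal Q_k}b_Q .$$
Until $M$ and $\alpha$ are chosen, all constants depend only on $d$ and $b$. By (10), $F_k$ converges to a function $F$, and
$$\|F-F_k\|_\infty\le C\varepsilon_k\ell_k,\qquad\|D^2F_k\|_\infty\le CM^{-1/2}\varepsilon_k/\ell_k.\tag{12}$$
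On $Q$ we therefore have $|\nabla F_k-v_Q|\le CM^{-1/2}\varepsilon_k$ and $|\nabla b_Q|\le C\varepsilon_k$.

Let $V(v)=(1+|v|^2)^{-1/2}$. Its second and third derivatives are $O(V^3)$, and $V(v')$ is comparable to $V(v)$ when $|v-v'|\le1$. If $v$ is a multiple of a unit vector $e$, then
$$D^2V(v)[w,w]=-V^3|w|^2+3V^5\langle v,w\rangle^2\le-V^3\big(|w|^2-3\langle e,w\rangle^2\big).$$
For small $\alpha$, Taylor's formula on $Q$ gives
$$\begin{aligned}V(\nabla F_{k+1})-V(\nabla F_k)={}&DV(v_Q)\nabla b_Q+\tfrac12D^2V(v_Q)[\nabla b_Q,\nabla b_Q]\\&+O\big(V(v_Q)^3\varepsilon_k^2(M^{-1/2}+\varepsilon_k)\big).\end{aligned}$$
The first term has mean zero on $Q$. By the choice of $b$ and $O_Q$, the second has mean at most $-\frac\kappa4\varepsilon_k^2V(v_Q)^3$. Choose $M$ large and $\alpha$ small. Then, for all $k$ and $Q\in\mathcal Q_k$,
$$\frac1{|Q|}\int_QV(\nabla F_{k+1})\le\frac1{|Q|}\int_QV(\nabla F_k)-\frac\kappa8\varepsilon_k^2V(v_Q)^3.\tag{13}$$

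Let $W_k(u)$ be the mean of $V(\nabla F_k)$ over the cube $Q\in\mathcal Q_k$ containing $u$. It is comparable to both $V(v_Q)$ and $V(\nabla F_k(u))$. By (13), $W_k$ is a nonnegative supermartingale, so it converges almost everywhere. Summing (13) shows that $\sum\varepsilon_k^2W_k^3<\infty$ almost everywhere. Since $\sum\varepsilon_k^2=\infty$, the limit of $W_k$ is zero. Thus
$$|\nabla F_k(u)|\to\infty\quad\text{for almost every }u\in[-1,1]^d.\tag{14}$$

For $x\neq0$, choose $i$ with $|x_i|$ maximal, and let $x'$ be $x$ with that coordinate deleted. Put
$$g_k(x)=|x|+|x_i|\,F_k(x'/|x_i|),\qquad g=\lim g_k .$$
Each $F_k$ has compact support in the open cube, so $g_k$ is well defined and smooth. For small $\alpha$, $g$ is positive. The Hessian of $(w,t)\mapsto tF_k(w/t)$ involves only $D^2F_k$, so (12) gives (11). Hence $g\in\Lambda_\varphi$.

Finally, $|\nabla g_k(z)|\ge|\nabla F_k(z'/|z_i|)|-1$. By (14) and (9), $h=0$ at $\nu$-almost every point. Theorem 1(a) completes the proof. ∎

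## 4. Proof of Theorem 3

Put $Y=G/H$. We use the following standard facts (see [Fo, Ch. 2]). There is a Borel section $s:Y\to G$. There is a Radon measure $m$ on $Y$ with $m(aE)=\int_EJ(a,y)\,m(dy)$, where $J$ is positive and continuous. Its null sets are those whose preimage in $G$ is Haar null.

**(a)** Identify $\mathcal X$ with $Y\times Z$. Take a probability measure $P$ equivalent to $\lambda$, with $Z$-marginal $P_Z$. Take also a probability measure $\gamma$ on $G$ equivalent to Haar measure. The measure
$$A\mapsto\int P(a^{-1}A)\,\gamma(da)=\int\gamma\{a:(ay,z)\in A\}\,P(dy,dz)$$
is equivalent to $\lambda$ by the left expression, and to $m\otimes P_Z$ by the right one. So $\lambda=w\cdot(m\otimes P_Z)$ with $0<w<\infty$.

For each $a$, relative invariance gives $w(ay,z)J(a,y)=\chi(a)w(y,z)$ almost everywhere. By Fubini's theorem, for almost every $z$ the measure $\lambda_z=w(\cdot,z)m$ satisfies $\lambda_z(a\,\cdot)=\chi(a)\lambda_z$ for almost every $a$. These $a$ form a conull subgroup, which must be all of $G$.

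The ratio of two such measures is almost everywhere invariant under each $a$. By transitivity and Fubini's theorem it is almost everywhere constant. Fixing one such measure $\mu$ gives $\lambda=\mu\otimes\nu_Z$, and the same $\mu$ serves for every $H$-section.

A contoured distribution is the product $(f\mu)\otimes\nu_Z$. Its total mass is 1, so both factors are finite. The remaining statements follow.

**(b)** The group $N$ acts on $Y$ on the right by $(aH)n=anH$. We first show that
$$\mu(En)=\delta(n)\mu(E).\tag{15}$$
Define a σ-finite measure on $G$ by
$$\mu^\#(A)=\int_Y|\{t\in H:s(y)t\in A\}|\,\mu(dy).$$
It does not depend on $s$, and it has left multiplier $\chi$. So $\chi^{-1}\mu^\#$ is σ-finite and left invariant, and is therefore a Haar measure. It follows that $\mu^\#(An)=\chi(n)\Delta^G(n)\mu^\#(A)$.

Take $A=s(E)B$, with $B\subset H$ of finite positive measure. Then $\mu^\#(A)=\mu(E)|B|$ and $\mu^\#(An)=\mu(En)|n^{-1}Bn|$. This proves (15). In particular, $\delta=1$ on $H$.

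Let $z'\in Z'$ lie on the orbit of $z$, and put $n(z)=s(y(z'))$. This map is Borel and $z'=n(z)z$. Both points have isotropy $H$, so $n(z)\in N$. The equivariant parts satisfy $y=y'n(z)$. Therefore
$$\lambda\{y'\in E,\ z\in C\}=\int_C\mu(En(z))\,d\nu_Z=\mu(E)\int_C\delta(n(z))\,d\nu_Z,$$
which proves (b).

**(c)** Necessity follows from (a) and (b).

Conversely, let $q\in cD$ almost everywhere. The map $\delta:N\to D$ has a Borel right inverse, obtained from a Borel section of $N\to N/\ker\delta$. Choose a Borel map $n(z)$ with $\delta(n(z))=q(z)/c$ almost everywhere. Then $Z'=\{n(z)z\}$ is an $H$-section with $\nu_{Z'}=q\nu_Z/c$. Any $f\ge0$ with $\int f\,d\mu=c$ gives the required distribution.

The image $\delta(N^\circ)$ of the identity component is connected, so it is $(0,\infty)$ or $\{1\}$. In the second case $\delta$ factors through $N/N^\circ$. This group has a compact open subgroup by van Dantzig's theorem, and $\delta$ is trivial on it. So $\ker\delta$ is open and $D$ is countable. ∎

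## 5. Proof of Theorem 4

### Orbit types and sections

By Richardson's theorem [Rd], the groups $\mathbf G_x$ are conjugate for all $x$ in a nonempty Zariski open subset of $\mathbb C^p$. Their conjugacy class is a homogeneous variety defined over $\mathbb R$. For real $x$, the group $\mathbf G_x$ is a real point of it.

The real locus of this variety has finitely many components, and the $G$-orbits in it are open. Hence the groups $G_x=G\cap\mathbf G_x$ fall into finitely many $G$-conjugacy classes outside a null set.

The group $G$ is semialgebraic. So are each isotropy group $H$, its normalizer $N$, the set $\{x:G_x=H\}$ and the orbit relation on that set. Definable choice [Dr, Ch. 6] gives a semialgebraic $H$-section. Also, $G$, $H$ and $N$ have finitely many components.

Fix an orbit type of positive measure. It lies in no proper algebraic subset, so we may take $H=G_x$ with $x$ satisfying any nonempty Zariski open condition. Write $\mathfrak g,\mathfrak h$ for the Lie algebras. By Theorem 3, the main task is to compute $D$.

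### The case $|\det|\not\equiv1$

The trace is nonzero on $\mathfrak g$, and hence on its center. Averaging over the finite group $G/G^\circ$ gives an $\operatorname{Ad}(G)$-fixed $\xi$ with $\operatorname{tr}\xi\ne0$. Then $\exp(t\xi)$ is central and $\delta(\exp t\xi)=e^{t\operatorname{tr}\xi}$. So $D=(0,\infty)$.

### The case $|\det|\equiv1$: a Lie algebra criterion

Reductive groups are unimodular, so $\delta(n)=|\det(\operatorname{Ad}n|_{\mathfrak h})|$. Put
$$\mathfrak n=\{\xi\in\mathfrak g:[\xi,\mathfrak h]\subset\mathfrak h\},\qquad\tau(\xi)=\operatorname{tr}(\operatorname{ad}\xi|_{\mathfrak h}).$$
The functional $\tau$ is $\operatorname{Ad}(H)$-invariant. It vanishes on $\mathfrak h$ because $\delta|_H=1$.

If $\tau=0$, then $\delta$ is trivial on $N^\circ$, so $D=\{1\}$.

If $\tau\ne0$, average in $\mathfrak n/\mathfrak h$ over the finite group $H/H^\circ$. This gives $\xi$ with $\tau(\xi)\ne0$ and $\operatorname{Ad}(a)\xi-\xi\in\mathfrak h$ for all $a\in H$. Then $\exp(t\xi)$ normalizes $H^\circ$ and commutes with $H$ modulo $H^\circ$, so it lies in $N$. Hence $D=(0,\infty)$.

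It remains to show that $\tau=0$ exactly when $\mathbf G_x$ is reductive. The vanishing of $\tau$ is unaffected by complexification, so we now work over $\mathbb C$.

Suppose $\mathbf G_x$ is reductive. For $\xi\in\mathfrak n$, the derivation $\operatorname{ad}\xi$ has trace zero on the semisimple part of $\mathfrak h$. It vanishes on the center of $\mathfrak h$, because a connected group normalizing an algebraic torus centralizes it. So $\tau=0$.

For the converse we use Luna's description of generic fibers, in the spirit of the proof of Popov's stability criterion (see [PV]).

**Lemma 6.** Let $S\subset GL(V)$ be a connected complex semisimple group, and let $x\in V$ be generic. If $S_x$ is not reductive, then some $\xi\in\mathfrak s$ normalizes $\mathfrak k=\operatorname{Lie}S_x$ and has $\operatorname{tr}(\operatorname{ad}\xi|_{\mathfrak k})\ne0$.

*Proof.* Let $F$ be the fiber through $x$ of $\pi:V\to\operatorname{Spec}\mathbb C[V]^S$. By generic smoothness, $\pi$ is smooth along $F$. Since $S$ has no nontrivial characters, every rational invariant is a quotient of polynomial invariants. Rosenlicht's theorem then gives $\dim Sx=\dim F$ [PV, §§2–3].

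Luna [Lu, III.1] proved that a smooth affine $S$-variety with only constant invariants is isomorphic to $S\times_LW$, where $L\subset S$ is reductive and $W$ is an $L$-module. This applies to $F$. After conjugating, we may write $x=[1,w]$, so that $S_x=L_w$. The dimension equality gives $\mathfrak lw=W$. Since $S_x$ is not reductive, $W\ne0$.

The tangent space of $F$ at $[1,0]$ is $\mathfrak s/\mathfrak l\oplus W$. Through $d\pi$, its normal space in $V$ is a trivial $L$-module. Elements of $\mathfrak l$ have trace zero on $V$, on $\mathfrak s$ and on $\mathfrak l$. They therefore have trace zero on $W$.

Choose $\xi\in\mathfrak l$ with $\xi w=w$. For every $\eta\in\mathfrak l$,
$$[\xi,\eta]w=(\xi-1)\eta w .$$
So $\xi$ normalizes $\mathfrak k$. Under the isomorphism $\mathfrak l/\mathfrak k\to W$, $\eta\mapsto\eta w$, the map $\operatorname{ad}\xi$ becomes $\xi-1$, which has trace $-\dim W$. Its trace on $\mathfrak l$ is zero, so its trace on $\mathfrak k$ is $\dim W>0$. ∎

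Now suppose $\mathbf G_x$ is not reductive, and let $S=[\mathbf G^\circ,\mathbf G^\circ]$. Since $\mathbf G^\circ/S$ is a torus, the unipotent radical of $\mathbf G_x$ lies in $S$. So $S_x$ is not reductive.

Let $\mathfrak m$ be the normalizer of $\mathfrak k=\mathfrak h\cap\mathfrak s$ in $\mathfrak s$. By Lemma 6, the functional $\tau'(\xi)=\operatorname{tr}(\operatorname{ad}\xi|_{\mathfrak k})$ is nonzero on $\mathfrak m$. Since $[\mathfrak h,\mathfrak h]\subset\mathfrak k$, we have $\tau'=\tau=0$ on $\mathfrak k$.

The torus $(\mathbf G_x)^\circ/(S_x)^\circ$ acts on $\mathfrak m/\mathfrak k$ and preserves $\tau'$. So $\tau'$ is nonzero on some fixed vector. A representative $\xi$ of that vector satisfies $[\xi,\mathfrak h]\subset\mathfrak k$. Hence $\xi\in\mathfrak n$ and $\tau(\xi)=\tau'(\xi)\ne0$.

### Conclusion

In case (b) we have shown that $D=(0,\infty)$, and Theorem 3(c) applies.

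In case (a) we have $D=\{1\}$, so $\nu_Z$ does not depend on $Z$. We finish with a scaling argument known from the theory of admissible wavelets, where the isotropy is compact (see [Fü]). The set $2Z$ is also an $H$-section. Scaling Lebesgue measure gives $\nu_{2Z}(\mathcal O)=2^p\nu_Z(\mathcal O)$. Since $\nu_{2Z}=\nu_Z\neq0$, the total mass is infinite. By Theorem 3(a), there is no contoured Lebesgue density. ∎
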